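# GALOIS COVERS AND UNIRATIONALITY OF THREEFOLDS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that there are unirational complex threefolds which cannot be obtained from $\mathbf P^3$ by any finite sequence of quotients by finite groups of birational transformations. In particular, no radical extension of their function fields is rational. We also describe the uniruled Galois covers of conic bundles whose discriminant has large gonality. As an application, a conic bundle over the plane with very general discriminant of degree $d\ge 18$ has no unirational parametrization of degree two, and no Galois parametrization with nilpotent group. This answers a question of Diller, Ji and Riedl. Their theorem on rational bisections is extended from $d\ge18$ to $d\ge 13$.

## Preliminaries

We work over $\mathbf C$. A function field is called rational, rationally connected or uniruled if its smooth projective models are. A variety $X$ is unirational if some finite extension of $\mathbf C(X)$ is rational.

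In many examples this extension is Galois. This is so for linear quotients $V/G$, and for smooth cubic threefolds, which are irrational but have parametrizations of degree two [CG]. One can also take quotients repeatedly. Call a chain of fields
$$K_0\subset K_1\subset\dots\subset K_n$$
a *Galois tower* if every step $K_{i+1}/K_i$ is finite and Galois. Call $X$ an *iterated quotient* if there is a Galois tower with $K_0=\mathbf C(X)$ and $K_n$ rational. Since $\mathbf C$ contains the roots of unity, every extension obtained by adjoining radicals one after another is the top of a Galois tower. This leads to the following form of the Lüroth problem:

**(\*).** *Is every unirational variety an iterated quotient?*

Neither the groups nor the length of the tower are bounded here.

A related problem concerns conic bundles $X\to\mathbf P^2$. Iskovskikh conjectured that $X$ is not unirational if the discriminant is sufficiently general of large degree (see [DJR]). Diller, Ji and Riedl proved that there are no rational bisections if the discriminant is very general of degree at least 18. A parametrization of degree two need not come from a bisection, and they leave the following question open [DJR, §1 and Remark 2.3]:

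**(\*\*).** *Do these conic bundles have unirational parametrizations of degree two?*

In this paper we answer both questions in the negative.

The closest earlier work on (\*) is due to Pukhlikov. He excluded rationally connected Galois covers with abelian group for general Fano hypersurfaces of index one and dimension at least five [Pu2]; see [DJR] for references to his later results of this kind. Those hypersurfaces are not known to be unirational. Trepalin [Tr] studied quotients of rational surfaces over non-closed fields. Krylov [Kr] and Kollár [K] proved that certain Mori fibre spaces have no models of Fano type or of Calabi–Yau type. Our unirational examples come from a construction of Cheltsov, Loginov, Orlov and Prokhorov [CLOP].

## 0. Structure of the paper.

We prove the following three statements.

**Theorem A.** *There are smooth projective unirational threefolds which are not iterated quotients. In particular, no radical extension of their function fields is rational.*

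A finite group has a *normal 2-complement* if it has a normal subgroup of odd order whose index is a power of 2. All nilpotent groups have this property.

**Theorem B.** *Let $X\to\mathbf P^2$ be a standard conic bundle with smooth discriminant $\Delta$ of degree $d\ge18$.*

*(i). $X$ is an iterated quotient if and only if the generic conic has a point over some rational field at the top of a Galois tower over $\mathbf C(\mathbf P^2)$.*

*(ii). If $\Delta$ is very general, there is no Galois dominant map $\mathbf P^3\dashrightarrow X$ whose group has a normal 2-complement. In particular, there is no dominant map $\mathbf P^3\dashrightarrow X$ of degree two.*

**Theorem C.** *A standard conic bundle over $\mathbf P^2$ with very general discriminant of degree $d\ge13$ has no rational bisection.*

We do not prove Iskovskikh's conjecture, and we do not decide whether the towers in Theorem B(i) exist for very general $\Delta$.

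In sections 1 and 2 we study a Galois cover of a conic bundle whose fibres have positive genus, and construct a pluricanonical form on it. The main point is that the branch points are distributed symmetrically between the two conjugate lines of a degenerate conic. Theorems B and C are proved in section 3.

In sections 4 and 5 we find a class of irrational del Pezzo fibrations which is closed under passing to rationally connected Galois covers. In section 6 we construct unirational members of this class, which proves Theorem A. Sections 4 and 5 do not depend on sections 1–3.

## 1. Galois covers of conic bundles.

**(1.1)** *Strongly ramified conics.*

Let $F$ be the function field of a rational surface. Let $Q$ be a smooth conic over $F$, with class $\alpha\in \mathrm{Br}(F)$, and let $K=F(Q)$. Suppose that $\alpha$ is ramified at a divisorial valuation $v$ of $F$, with value group $\mathbf Z$. After diagonalizing and rescaling, $Q$ has an equation
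$$y_1^2-ay_2^2=ty_0^2,\qquad v(a)=0,\quad v(t)=1, \tag{1}$$
where $a$ is not a square in the residue field of $v$. In particular, $Q$ has no closed point of odd degree.

DEFINITION. Call $Q$ *strongly ramified* if there is such a $v$ whose residue field is the function field of a curve of gonality at least 17.

**(1.2) Theorem.** *Let $Q$ be strongly ramified, and let $L/K$ be a finite Galois extension. Let $F'$ be the algebraic closure of $F$ in $L$. If $L/F'$ has positive genus, then a smooth projective model of $L$ has a nonzero pluricanonical form. Hence, if $L$ is uniruled, it is the function field of a conic over $F'$.*

The proof is in section 2. We shall also need the following consequence, which is a case of Sarkisov's irrationality theorem [S].

**(1.3) Corollary.** *If $Q$ is strongly ramified, then $K$ is not rational.*

**Proof.** Assume that $K=\mathbf C(x_1,x_2,x_3)$. We can suppose that $x_1\notin F$. Then $x_1$ defines a map $Q\to\mathbf P^1_F$ of degree at least 2. For general $c,c'\in\mathbf C$, the field
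$$K\Big(\sqrt{(x_1-c)/(x_1-c')}\Big)$$
is branched over at least four geometric points of $Q$, so it has positive genus over $F$. It is also rational, which contradicts (1.2). **q.e.d.**

## 2. Proof of Theorem (1.2).

**(2.1)** *Logarithmic orders.*

Let $\sigma\neq0$ be a rational $m$-canonical form on an $n$-dimensional function field. For a divisorial valuation $w=\lambda\,\mathrm{ord}_E$, with $\lambda\in\mathbf Q_{>0}$, put
$$A_w(\sigma)=\lambda\Big(1+\frac{\mathrm{ord}_E\,\sigma}{m}\Big).$$
Thus $\sigma$ is regular along $E$ if and only if $A_{\mathrm{ord}_E}(\sigma)\ge1$. We use two standard facts.

(a). The number $A_w(\sigma)$ does not change when the field is replaced by a finite extension and $w$ by an extension of $w$. This is the ramification formula.

(b). A nonzero form $d\log f_1\wedge\dots\wedge d\log f_n$ has at most simple poles, so its logarithmic orders are nonnegative.

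**(2.2) Lemma.** *Let $v$ be a divisorial valuation of $F$ whose residue curve has gonality at least 17. Then there is a rational pluricanonical form $\theta\ne0$ on $F$ such that $A_v(\theta)\ge5/6$, and $A_u(\theta)\ge1$ for every other normalized divisorial valuation $u$.*

**Proof.** Choose a smooth projective model $S$ on which $v$ is given by a smooth curve $D$, and run the minimal model program for $K_S+\frac16D$. The contracted curves are rational, hence different from $D$, and therefore they are $(-1)$-curves.

If the program ends with $\mathbf P^2$, the image of $D$ has degree at most 17, and gonality at most 16. If it ends with a $\mathbf P^1$-bundle over $\mathbf P^1$, then $D$ has degree at most 11 over the base. Both cases are impossible.

By log abundance for surfaces [F], there is a nonzero section $\theta$ of $rK_S+\frac r6D$ for some $r>0$ divisible by 6. Since $S$ and $D$ are smooth, the pair $(S,\frac16D)$ is canonical. So $\theta$ is also regular along all exceptional divisors over $S$. **q.e.d.**

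**(2.3)** *The form $\sigma$.*

Let $\Sigma\subset Q$ be the reduced branch divisor of $L/K$, and let $N=\deg\Sigma$. Since the genus is positive, $N\ge3$. Since $N$ is even, $N\ge4$.

Choose a finite Galois extension $\tilde F/F$ which contains $\sqrt a$ and over which $\Sigma=P_1+\dots+P_N$. For $i\neq j$, let $f_{ij}\in\tilde F(Q)$ have divisor $P_i-P_j$. The relative differential $d\log f_{ij}$ does not depend on the choice of $f_{ij}$. Put $m=N(N-1)$ and
$$\omega=\prod_{i\ne j}d\log f_{ij}.$$
This product is Galois invariant, so $\omega\in\Omega_{K/F}^{\otimes m}$. It has poles of order $2(N-1)=2m/N$ along $\Sigma$, and no other poles.

Let $\theta$ be the $r$-canonical form from (2.2). Using $\Lambda^3\Omega_K=\Lambda^2\Omega_F\otimes\Omega_{K/F}$, define the $mr$-canonical form
$$\sigma=\theta^{m}\otimes\omega^{r}.$$
We shall show that $A_w(\sigma)\ge1$ for every normalized divisorial valuation $w$ of $L$.

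**(2.4)** *Horizontal valuations.*

Let $w$ be trivial on $F$. It lies over a closed point $P$ of $Q$, with some ramification index $e$. If $P\notin\Sigma$, then $\sigma$ is regular there. If $P\in\Sigma$, then $e\ge2$ because $L/K$ is Galois, and
$$A_w(\sigma)=e\,(1-2/N)\ge1 .$$

**(2.5)** *Vertical valuations.*

In the remaining cases $w|_F=e\,u$, where $u$ is a normalized divisorial valuation of $F$ and $e$ is a positive integer. Let $z_1$ be a uniformizer of $u$, and let $z_2$ be a unit with nonconstant residue. Write
$$\theta=\phi\cdot(d\log z_1\wedge d\log z_2)^r,\qquad \phi\in F,$$
so that $u(\phi)=rA_u(\theta)$. Extend $w$ to $L\tilde F$. By (2.1),
$$A_w(\sigma)=e\,A_u(\theta)+\frac1m\sum_{i\ne j}\delta_{ij},\qquad \delta_{ij}=A_w(d\log z_1\wedge d\log z_2\wedge d\log f_{ij})\ge0. \tag{2}$$
The first term is at least 1, except possibly when $u=v$ and $e=1$.

**(2.6)** *The two conjugate lines.*

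Let $w|_F=v$. In the notation of (1), put
$$x=\frac{y_1+\sqrt a\,y_2}{y_0},\qquad x'=\frac{y_1-\sqrt a\,y_2}{y_0},\qquad xx'=t .$$
Each of $x$, $x'$ is a coordinate on $Q_{\tilde F}\cong\mathbf P^1$. The extension $L(\sqrt a)/L$ is unramified at $w$. Hence $w(x)$ and $w(x')$ are integers with sum 1. After changing the sign of $\sqrt a$ if necessary, we can assume that $w(x)\le0$.

Put $c_i=x(P_i)\in\tilde F\cup\{\infty\}$ and $s_i=w(c_i)\in[-\infty,+\infty]$. Since $a$ is not a square in the residue field of $v$, some $\tau\in\mathrm{Gal}(\tilde F/F)$ preserves $w|_{\tilde F}$ and sends $\sqrt a$ to $-\sqrt a$. It permutes the $P_i$, and $x(\tau P_i)=t/\tau(c_i)$. Therefore *the multiset $\{s_i\}$ is invariant under $s\mapsto1-s$.*

Suppose that $s_i,s_j>0$. We can take $f_{ij}=(x-c_i)/(x-c_j)$. Then
$$f_{ij}-1=\frac{c_j-c_i}{x-c_j},\qquad w(f_{ij}-1)\ge\min(s_i,s_j)>0 .$$
In particular $f_{ij}$ is a unit. The identity $d\log f=\frac{f-1}{f}\,d\log(f-1)$ and (2.1)(b) give
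$$\delta_{ij}\ge\min(s_i,s_j).$$

Let $n(\lambda)$ be the number of $i$ with $s_i>\lambda$. By the symmetry above, $n(\lambda)+n(1-\lambda)=N$ for almost all $\lambda$. So the mean of $n$ on $[0,1]$ is $N/2$, and convexity gives
$$\sum_{i\ne j}\delta_{ij}\ \ge\ \int_0^1 n(\lambda)\big(n(\lambda)-1\big)\,d\lambda\ \ge\ \frac N2\Big(\frac N2-1\Big).$$
Now (2) and $N\geq 4$ yield
$$A_w(\sigma)\ \ge\ \frac56+\frac{N-2}{4(N-1)}\ \ge\ \frac56+\frac16=1 .$$
Thus $\sigma$ is regular on every smooth projective model of $L$. Theorem (1.2) is proved.

**Remark.** The constant $1/6$ comes from the case $N=4$. Multisections of degree four are also the extremal case in Kollár's study [K] of anticanonical divisors on conic bundle surfaces.

## 3. Conic bundles over the plane.

**(3.1)** Let $X\to\mathbf P^2$ be a standard conic bundle with smooth discriminant $\Delta$ of degree $d$. Put $F=\mathbf C(\mathbf P^2)$ and $v=\mathrm{ord}_\Delta$, and let $Q$ and $\alpha$ be the generic conic and its class.

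Over the local ring of a point $p\in\Delta$, the conic has an equation (1) in which $a$ is a unit and $t$ defines $\Delta$. The residue of $\alpha$ at $v$ is the class $\eta$ of $a|_\Delta$ modulo squares. It defines a nontrivial étale double cover of $\Delta$.

The class $\alpha$ is unramified at every other divisorial valuation. This is clear if the centre is not contained in $\Delta$. If the centre is a point $p\in\Delta$, the residue is a power of the constant $a(p)$, hence a square.

**(3.2)** *Rational double planes.*

We use three known results.

(a). A curve which is fixed pointwise by a nontrivial involution of a rational surface is hyperelliptic or has genus at most 4 [BB].

(b). Let $\Delta$ be very general, and let $C\ne\Delta$ be an irreducible plane curve of geometric genus $g$. Then the normalization of $C$ has at least $(d-4)\deg C-(2g-2)$ points over $\Delta$ [Ch, Theorem 1.7].

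(c). The geometric genus and the Milnor number of an isolated surface singularity $z^2=f(x,y)$ satisfy $8p_g<\mu$ [To].

The next lemma is proved in [DJR] for $d\ge18$, by combining (b) with a bound on the singularities of the branch curve. We follow their method with a sharper count.

**(3.3) Lemma.** *Let $\Delta$ be very general of degree $d\ge13$. Let $B$ be the reduced branch curve of a normal double plane which is rational. Then $\Delta\not\subset B$, and $B$ meets $\Delta$ with odd multiplicity at some point.*

**Proof.** By (3.2)(a), $\Delta$ is not a component of $B$. Let the components of $B$ have degrees $b_j$ and geometric genera $g_j$. Put $b=\sum b_j$ and $\gamma=\sum(2g_j-2)$.

A linear series which maps a hyperelliptic curve birationally is non-special. So a hyperelliptic component has $g_j\le b_j-2$. A component with $g_j\le4$ also has $g_j-1\le b_j$. Hence
$$\gamma\le2b. \tag{3}$$

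For a singular point $x$ of $B$, let $r_x$ be the number of branches, $\delta_x$ the delta invariant, and $p_x$ the geometric genus of the double point over $x$. Milnor's formula $\mu_x=2\delta_x-r_x+1$ and (3.2)(c) give $r_x\le2\delta_x-8p_x$.

The genus formula gives $2\sum\delta_x=b(b-3)-\gamma$. The double plane has $\chi(\mathcal O)=2+b(b-6)/8$, and its resolution has $\chi(\mathcal O)=1$. Hence $8\sum p_x=b^2-6b+8$, and
$$\sum r_x\le3b-8-\gamma. \tag{4}$$

Assume that all intersection multiplicities of $B$ and $\Delta$ are even. Then the normalization of $B$ has at most $\frac12(db+\sum r_x)$ points over $\Delta$. By (3.2)(b) and (4),
$$(d-4)b-\gamma\le\tfrac12\,(db+3b-8-\gamma).$$
Together with (3), this gives $(d-11)b\le\gamma-8\le2b-8$, which is impossible for $d\ge13$. **q.e.d.**

**(3.4) Proposition.** *Let $\Delta$ be very general of degree $d\ge13$. Let $F'/F$ be a finite Galois extension whose group has a normal 2-complement, and assume that $F'$ is rational. Then $\alpha_{F'}\ne0$.*

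**Proof.** By Castelnuovo's theorem, all intermediate fields are rational. An extension of odd degree cannot kill a nonzero class of order 2. So we can assume that $G=\mathrm{Gal}(F'/F)$ is a 2-group.

The valuation $v$ is unramified in $F'$. Otherwise an involution in an inertia group would fix pointwise a curve which dominates $\Delta$. Such a curve has gonality at least $d-1$, contrary to (3.2)(a).

Let $F_v$ be the completion, and let $M=F_v(\sqrt a)$. Suppose that $\mathrm{Gal}(F'M/M)$ is a proper subgroup of $G$. Then it lies in a subgroup of index 2, so some quadratic subfield $F(\sqrt f)\subset F'$ embeds in $M$. We can take for $f$ an affine equation of the branch curve of this double plane. Then $f|_\Delta$ equals $1$ or $\eta$ modulo squares, so it has even order at every point of $\Delta$. This contradicts (3.3).

Therefore $[F'M:M]=|G|$, and $\sqrt a\notin F'F_v$. By Hensel's lemma, $\eta$ is not a square in the residue field of $F'F_v$. So $\alpha_{F'}$ is ramified. **q.e.d.**

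The function field of a bisection splits $\alpha$, so the case $|G|=2$ proves **Theorem C**.

**(3.5)** *Proof of Theorem B.*

Let $\mathbf C(X)=K_0\subset\dots\subset K_n$ be a Galois tower with $K_n$ rational. Let $F_i$ be the algebraic closure of $F$ in $K_i$. The fields $K_i$ are unirational, and the fields $F_i$ are rational by Castelnuovo's theorem. Each extension $F_{i+1}/F_i$ is Galois, and its group is a quotient of $\mathrm{Gal}(K_{i+1}/K_i)$.

We claim that $\alpha_{F_n}=0$. Assume the contrary. A smooth projective rational surface has trivial Brauer group, so every $\alpha_{F_i}$ is ramified at some divisorial valuation. By (3.1), this valuation lies over $v$. Its residue curve dominates $\Delta$, and so has gonality at least $d-1\ge17$. Thus every $Q_{F_i}$ is strongly ramified.

Suppose that $K_i\cong F_i(Q)$ over $F_i$. By (1.2), $K_{i+1}$ is the function field of a conic $Q'$ over $F_{i+1}$. This field splits the nonzero class $\alpha_{F_{i+1}}$, so $Q'\cong Q_{F_{i+1}}$ by Witt's theorem. By induction $K_n\cong F_n(Q)$, which contradicts (1.3). This proves the claim.

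Conversely, let $F\subset F_1\subset\dots\subset F_n$ be a Galois tower with $F_n$ rational and $\alpha_{F_n}=0$. Then the fields $F_i(Q)$ form a Galois tower with rational top. This proves (i).

Part (ii) follows from the claim for $n=1$ and from (3.4), since a quotient of a group with a normal 2-complement has one too. **q.e.d.**

## 4. Admissible del Pezzo fibrations.

**(4.1)** Let $A$ and $B$ be forms of bidegrees $(4h,4)$ and $(6h,6)$ in the variables $(t_0,t_1;u_0,u_1)$. Give $x$ and $y$ the bidegrees $(2h,2)$ and $(3h,3)$. The equation
$$y^2=x^3+Ax+B$$
defines a threefold $X$ in a $\mathbf P(1,1,2,3)$-bundle over the line with coordinates $(t_0:t_1)$. Let $k$ be the function field of this line, and let $S$ be the generic fibre of $X\to\mathbf P^1$.

DEFINITION. Call $X$ *admissible* if:

(a). $h\ge2$, the surface $S$ is smooth, and all fibres have at most ordinary double points;

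(b). the image of $\mathrm{Gal}(\bar k/k)$ in the automorphism group of $\mathrm{Pic}(S_{\bar k})$ contains a copy of the alternating group $\mathfrak A_9$;

(c). the binary form $4A^3+27B^2$ has 12 distinct roots over $\bar k$, and its Galois group contains $\mathfrak A_{12}$.

Here $S$ is a del Pezzo surface of degree 1, and the roots in (c) correspond to its singular anticanonical curves. The action in (b) cuts out a finite Galois extension of $k$, with group contained in $W(E_8)$. Denote the genus of this field by $g(X)$.

**(4.2)** *Rigidity.*

We use the following theorem of Krylov, Okada, Paemurru and Park [KOPP, Theorem 6.1]. Its smooth case is due to Pukhlikov [Pu1].

*Let $X\to\mathbf P^1$ be a Mori fibre space in del Pezzo surfaces of degree 1 with only $cA_1$ singularities. Assume that $K_X^2$ is not in the interior of $\overline{NE}(X)$. Then any birational map from $X$ to a Mori fibre space identifies the bases birationally and is an isomorphism on the generic fibres.*

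**Lemma.** *An admissible $X$ satisfies these hypotheses.*

**Proof.** The threefold $X$ avoids the singular locus of the ambient bundle. Its singular points are among the finitely many nodes of the fibres, so they are isolated $cA_1$ points. In particular they are terminal.

The group $\mathfrak A_9$ has no nontrivial representation of dimension less than 8. So it acts irreducibly on $K_S^\perp\otimes\mathbf Q$, and $\mathrm{Pic}(S)=\mathbf ZK_S$. All fibres are integral. Hence $\mathrm{Cl}(X)$ is generated by $K_X$ and the fibre $\Phi$, and $X\to\mathbf P^1$ is a Mori fibre space.

Let $H$ be the divisor $u_0=0$. By adjunction, $-K_X=H-(h-2)\Phi$. The class $M=H+h\Phi$ is nef, because $x$ and the monomials $t_i^hu_j$ have no common zero on $X$. The cycle $H^2$ is the section $u_0=u_1=0$, on which $x$ does not vanish. Thus $H^2\Phi=1$ and $H^2M=0$, and
$$K_X^2\cdot M=-2(h-2)\le0 .$$
A nonzero nef class is positive on the interior of $\overline{NE}(X)$. **q.e.d.**

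**(4.3) Corollary.** *Let $X$ be admissible, and let $K=\mathbf C(X)$.*

*(i). $X$ is not birational to a conic bundle. In particular, it is neither ruled nor rational.*

*(ii). Let $E\subset K$ be a subfield of transcendence degree one over $\mathbf C$ such that $K$ is the function field of a geometrically rational surface over $E$. Then $E=k$.*

**Proof.** Resolve the given fibration and run the minimal model program over its base. The result is a Mori fibre space, to which (4.2) applies. **q.e.d.**

For a finite map $\varphi:\mathbf P^1\to\mathbf P^1$, denote by $X_\varphi$ the base change of $X$.

**(4.4) Lemma.** *If $X$ is admissible and $\varphi$ is Galois, then $X_\varphi$ is admissible and $g(X_\varphi)\ge g(X)$.*

**Proof.** Condition (a) is preserved, with $h$ replaced by $h\deg\varphi$. Let $\Gamma$ be either of the Galois groups in (b), (c). After the base change it is replaced by a normal subgroup $\Gamma'$, and $\Gamma/\Gamma'$ is a quotient of $\mathrm{Gal}(\varphi)$.

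A finite subgroup of $\mathrm{PGL}_2(\mathbf C)$ is solvable or isomorphic to $\mathfrak A_5$. So $\mathfrak A_9$, respectively $\mathfrak A_{12}$, maps trivially to $\Gamma/\Gamma'$ and lies in $\Gamma'$. Finally, the field which defines $g(X_\varphi)$ contains the field which defines $g(X)$. **q.e.d.**

**(4.5) Theorem.** *There is a constant $g_0$ with the following property. Let $X$ be admissible with $g(X)>g_0$, and let $L$ be a rationally connected field at the top of a Galois tower over $\mathbf C(X)$. Then $L=\mathbf C(X_\varphi)$, where $\varphi$ is a composition of Galois maps $\mathbf P^1\to\mathbf P^1$. In particular, $X$ is not an iterated quotient.*

The last assertion follows from the first by (4.4) and (4.3)(i). The constant $g_0$ comes from the boundedness of Fano threefolds, and we do not compute it.

## 5. Proof of Theorem (4.5).

We first exclude quotients of del Pezzo surfaces and of Fano threefolds. Then we apply the equivariant minimal model program.

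**(5.1) Proposition.** *Let $S$ be the generic fibre of an admissible fibration. Let $Y$ be a smooth del Pezzo surface over $k$, and let $G\subset\mathrm{Aut}_k(Y)$ be a finite group such that $Y/G$ is birational to $S$ over $k$. Then $G$ is trivial.*

**Proof.** *Step 1. An effective $\mathbf Q$-divisor $D\equiv-K_S$ defined over $k$ has multiplicity at most 1 at every geometric point $p$.*

If $p$ is the base point of $|-K_S|$, intersect $D$ with a general anticanonical curve. Otherwise let $C$ be the anticanonical curve through $p$. It is integral, of arithmetic genus one. Write $D=cC+D'$, where $C$ is not a component of $D'$. Then $D'\cdot C=1-c$.

If $C$ is smooth at $p$, then $\mathrm{mult}_pD\le c+(1-c)=1$. If $C$ is singular at $p$, then by (4.1)(c) it has 12 conjugates. All of them occur in $D$ with coefficient $c$, so $c\le1/12$, and
$$\mathrm{mult}_pD\le2c+\frac{1-c}2<1 .$$

*Step 2. The quotient $T=Y/G$ is isomorphic to $S$.*

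The class $K_Y$ is the pullback of $K_T+R$, where $R=\sum(1-1/e_i)R_i$. Here the $R_i$ are the branch curves, irreducible over $k$, and the $e_i\ge2$ are the ramification indices. So $-(K_T+R)$ is ample.

Let $W\to T$ be the minimal resolution. The class $-K_W$ is the pullback of $-K_T$ plus an effective divisor, so it is big.

By the theorem of Manin and Iskovskikh (see [Isk]), a birational map from a del Pezzo surface of degree 1 and Picard number 1 to a minimal surface is an isomorphism. Hence $W\dashrightarrow S$ is a morphism. If it is not an isomorphism, it factors through the blow-up $S'\to S$ of a closed point, with exceptional divisor $E$, and $-K_{S'}$ is big. Then $-K_{S'}-\varepsilon E$ is $\mathbf Q$-effective for some rational $\varepsilon>0$. Its image on $S$ contradicts Step 1.

So $W=S$. Since $S$ has Picard number 1, also $T=S$.

*Step 3.* We have $R_i\in|-n_iK_S|$ with $n_i\ge1$, and $\sum(1-1/e_i)n_i<1$. So the branch locus of $Y\to S$ is either empty or a single anticanonical curve $C$.

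In the second case, take a $(-1)$-curve $\ell$ on $S_{\bar k}$. It meets $C$ transversely in one point. The cover is trivial over $\ell\setminus C\cong\mathbf A^1$, so the local monodromy around $C$ is trivial, a contradiction.

Thus the cover is étale. Since $S_{\bar k}$ is simply connected and $Y_{\bar k}$ is connected, $G$ is trivial. **q.e.d.**

**(5.2) Lemma.** *Let $\mathcal V\to T$ be a projective family of irreducible threefolds over a base of finite type. Then $g(X)$ is bounded on the set of admissible $X$ which are birational to members of this family.*

**Proof.** By Noetherian induction, it suffices to find a bound over a dense open subset of an irreducible $T$. We can also replace $T$ by a generically finite cover. After resolving the generic fibre and shrinking $T$, the family is smooth. We can assume that its fibres are rationally connected, since otherwise none of them is birational to an admissible $X$.

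Take a Mori fibre space birational to the geometric generic fibre, together with a resolution, and spread them out. This gives morphisms $\mathcal W\to\mathcal Y\to\mathcal Z$ over $T$. After shrinking $T$, we can assume that:

- $\mathcal W$ is smooth over $T$, and $W_t\to Y_t$ is a resolution whose number of exceptional divisors is independent of $t$;
- $Y_t$ is terminal and birational to $V_t$;
- $Y_t\to Z_t$ is a contraction onto a normal variety, and $-K_{Y_t}$ is relatively ample.

If $\dim Z_t=2$, no $V_t$ is birational to an admissible $X$, by (4.3)(i).

Let $\dim Z_t\le1$. Since $W_t$ is rationally connected, its Picard number equals $b_2(W_t)$, which is constant. Hence the rank of $\mathrm{Cl}(Y_t)$ is the same as for the geometric generic fibre, namely $1+\dim Z_t$. It follows that $Y_t$ is $\mathbf Q$-factorial and that $Y_t\to Z_t$ is a Mori fibre space.

If $Y_t$ is birational to an admissible $X$, then by (4.2) $Z_t\cong\mathbf P^1$, and the generic fibre of $Y_t\to Z_t$ is that of $X$. The number of singular fibres of $Y_t\to Z_t$ is bounded independently of $t$. The field which defines $g(X)$ has degree at most $|W(E_8)|$ over $k$, and it is ramified only at the singular fibres. Now apply the Hurwitz formula. **q.e.d.**

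**(5.3) Proposition.** *There is a constant $g_0$ such that no admissible $X$ with $g(X)>g_0$ is birational to $Y/G$, where $Y$ is a terminal projective threefold with $-K_Y$ ample and $G\subset\mathrm{Aut}(Y)$ is a finite simple group.*

**Proof.** These threefolds $Y$ form a bounded family [KMMT]. So a fixed multiple of $-K_Y$ embeds $Y$ in a space $\mathbf P^n$, with $n$ and $\deg Y$ bounded. Moreover, $Y$ is cut out by the space $I_r(Y)$ of its equations of a fixed degree $r$. The group $G$ acts linearly on the homogeneous coordinates. Assume that $Y/G$ is birational to an admissible $X$. We first bound $|G|$.

If $G$ is not abelian, then $|G|$ is bounded by Jordan's theorem.

Let $G$ have prime order $p$. Choose coordinates in which $G$ lies in the diagonal torus. The stabilizer of $Y$ in this torus is the stabilizer of the Plücker point of $I_r(Y)$. It is determined by the set of nonzero Plücker coordinates, so only finitely many subgroups occur as such stabilizers.

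If $p$ exceeds the numbers of components of all these subgroups, then $G$ lies in a connected torus which preserves $Y$. This torus acts nontrivially on $Y$ and commutes with $G$, so it acts nontrivially on $Y/G$. By Rosenlicht's theorem $Y/G$ is then ruled, contrary to (4.3)(i). So $p$ is bounded as well.

Now send $y\in Y$ to the Chow form $\prod_{\gamma\in G}\langle\gamma y,\xi\rangle$ of its orbit. This morphism is given by forms of degree $|G|$, and its fibres are the orbits. Hence $Y/G$ is birational to a threefold of bounded degree in a projective space of bounded dimension. Lemma (5.2) completes the proof. **q.e.d.**

**(5.4)** *End of the proof of Theorem (4.5).*

Take $g_0$ from (5.3). All fields of the tower are rationally connected, and we can refine the tower so that all its groups are simple. By (4.4) and induction, it suffices to treat one Galois extension $L$ of $K=\mathbf C(X)$ with simple group $G$.

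The equivariant minimal model program (see [Pr]) gives a terminal projective model $Y$ of $L$ with a regular action of $G$, and an equivariant contraction $Y\to Z$ with $\dim Z\le2$ and $-K_Y$ relatively ample.

The case $\dim Z=0$ is excluded by (5.3).

In the other cases put $E=\mathbf C(Z)^G$, and let $G_0$ be the kernel of the action on $Z$. Then $E$ is algebraically closed in $K$, and
$$K\cdot\mathbf C(Z)=L^{G_0}.$$

If $\dim Z=2$, then $K/E$ has genus zero by Lüroth's theorem. This contradicts (4.3)(i).

So $\dim Z=1$. Then $Z\cong\mathbf P^1$, and the generic fibre $Y'$ of $Y\to Z$ is a smooth del Pezzo surface. By Castelnuovo's theorem, $K$ is geometrically rational over $E$. By (4.3)(ii), $E=k$. Thus $\mathbf C(Z)/k$ defines a Galois map $\varphi:\mathbf P^1\to\mathbf P^1$, and $L^{G_0}=\mathbf C(X_\varphi)$.

The fibration $X_\varphi$ is admissible by (4.4), and its generic fibre is birational to $Y'/G_0$. By (5.1), $G_0$ is trivial. Therefore $L=\mathbf C(X_\varphi)$. Theorem (4.5) is proved.

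## 6. Examples.

**(6.1)** JACOBIANS OF PENCILS OF PLANE CUBICS.

There are invariants $A(f)$ and $B(f)$ of a ternary cubic $f$, of degrees 4 and 6, with the following properties (see [AKM]). The form $4A^3+27B^2$ is a nonzero multiple of the discriminant. If the curve $f=0$ is smooth, its Jacobian is
$$y^2=x^3+A(f)x+B(f).$$
Substituting $f=u_0f_0+u_1f_1$, we get a surface $S(f_0,f_1)\subset\mathbf P(1,1,2,3)$.

Let $\ell$ be the class of a line section of the generic cubic of the pencil. The map $P\mapsto3P-\ell$ from this cubic to its Jacobian has degree 9. The total space of the pencil is birational to the plane. So we obtain a dominant map
$$\mathbf P^2\dashrightarrow S(f_0,f_1) \tag{5}$$
of degree 9, over any field of definition of $f_0$ and $f_1$. This is a case of the construction of unirational del Pezzo surfaces of degree 1 in [CLOP].

**(6.2) Lemma.** *Let $\mathbf P^{19}$ be the space of pairs $(f_0,f_1)$ up to a common scalar.*

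*(i). Outside a subset of codimension at least 2, the surface $S(f_0,f_1)$ has at most ordinary double points. The general such surface is smooth.*

*(ii). Over $\mathbf C(\mathbf P^{19})$, the Galois groups in (4.1)(b) and (4.1)(c) are $\mathfrak S_9$ and $\mathfrak S_{12}$.*

**Proof.** (i). Let $\mathcal D\subset\mathbf P^9$ be the discriminant hypersurface. It is irreducible of degree 12. Suppose that the line spanned by $f_0,f_1$ meets $\mathcal D$ everywhere with multiplicity at most 2. Then the Weierstrass fibration has only singular fibres of types $\mathrm I_1$, $\mathrm I_2$, $\mathrm{II}$, so $S(f_0,f_1)$ has at most ordinary double points. If the line is transverse to $\mathcal D$, the surface is smooth.

The singular locus of $\mathcal D$ has two components, both of dimension 7. Their general members are a cuspidal cubic and the union of a conic and a line, and $\mathcal D$ has multiplicity 2 at these points. So the points of multiplicity at least 3 form a set of dimension at most 6.

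Now count pairs consisting of a point of $\mathcal D$ and a line with contact at least 3 at this point. The lines through a point form a $\mathbf P^8$. Smooth points with nonzero second fundamental form contribute at most $8+6$ parameters. The other smooth points and the double points contribute at most $7+7$. The remaining points contribute at most $6+8$.

So these lines depend on at most 14 parameters, while all lines depend on 16. The linearly dependent pairs $(f_0,f_1)$ have codimension 9. This proves (i).

(ii). By the uniform position theorem [ACGH, Ch. III, §1], the 12 singular members of the generic pencil are permuted by $\mathfrak S_{12}$, and its 9 base points by $\mathfrak S_9$.

Let $Z$ be the blow-up of the base points. All members of the pencil are irreducible. Hence the geometric Mordell–Weil group of the Jacobian fibration is identified, compatibly with the Galois action, both with $K_Z^\perp/\mathbf ZK_Z$ and with $K_S^\perp$. After tensoring with $\mathbf Q$, the first group is spanned by the differences of the nine exceptional curves. So it is the standard 8-dimensional representation of $\mathfrak S_9$. **q.e.d.**

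**(6.3)** *Proof of Theorem A.*

Restrict the family $S(f_0,f_1)$ to a general line in $\mathbf P^{19}$. This gives a fibration $X_1\to\mathbf P^1$ as in (4.1), with $h=1$. By (6.2)(i), its fibres have at most ordinary double points. By Bertini's theorem, its two Galois groups are still $\mathfrak S_9$ and $\mathfrak S_{12}$.

Let $M/k$ be the compositum of the two splitting fields. Choose a map $\varphi:\mathbf P^1\to\mathbf P^1$ of degree $h\ge2$ whose branch points are disjoint from those of $M$. The intersection of $M$ with the extension defined by $\varphi$ is unramified over $k$, hence equal to $k$. Since $M/k$ is Galois, the two extensions are linearly disjoint. So the base change preserves both groups, and $X=(X_1)_\varphi$ is admissible.

The field which defines $g(X)$ has degree $9!$ over the new base and has at least $2h$ branch points. Thus $g(X)>g_0$ for large $h$, and by (4.5) $X$ is not an iterated quotient. On the other hand, (5) gives a dominant map $\mathbf P^1\times\mathbf P^2\dashrightarrow X$. Any projective resolution of $X$ is the required threefold. **q.e.d.**

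**Remark.** The fibres of (5) are torsors under the 3-torsion of an elliptic curve. So the monodromy group of this parametrization lies in the solvable group $\mathrm{AGL}_2(\mathbf F_3)$. Therefore $\mathbf C(X)$ has a rational extension which is *contained in* a radical extension, although no radical extension of $\mathbf C(X)$ is itself rational.

**(6.4)** CONIC BUNDLES WITH A RATIONAL BISECTION.

The generality of $\Delta$ cannot be dropped from Theorems B(ii) and C. Let $q$, $f$, $f'$ be general ternary forms of degrees $2$, $n$, $2n-2$, where $n\ge2$. The equation
$$y_1^2=q\,y_2^2+2f\,y_0y_2+f'y_0^2$$
defines a conic bundle whose discriminant $\Delta=\{qf'=f^2\}$ is smooth of degree $2n$. Since $\Delta$ is projectively normal, $q|_\Delta$ is not the square of a section of $\mathcal O_\Delta(1)$. Hence the conic bundle is standard.

The surface $y_0=0$ is the double plane branched along the conic $q=0$. It is a rational bisection, and base change to it gives a unirational parametrization of degree two.

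## References

[ACGH] E. Arbarello, M. Cornalba, P. A. Griffiths, J. Harris, *Geometry of Algebraic Curves, Vol. I.* Springer-Verlag (1985).

[AKM] S. Y. An, S. Y. Kim, D. C. Marshall, S. H. Marshall, W. G. McCallum, A. R. Perlis, *Jacobians of genus one curves.* J. Number Theory, 90 (2001), 304–315.

[BB] L. Bayle, A. Beauville, *Birational involutions of $\mathbf P^2$.* Asian J. Math., 4 (2000), 11–17.

[CG] H. Clemens, P. Griffiths, *The intermediate Jacobian of the cubic threefold.* Ann. of Math., 95 (1972), 281–356.

[Ch] X. Chen, *On algebraic hyperbolicity of log varieties.* Commun. Contemp. Math., 6 (2004), 513–559.

[CLOP] I. Cheltsov, K. Loginov, D. Orlov, Yu. Prokhorov, *Unirational del Pezzo surfaces of degree one.* arXiv:2608.15435 (2026).

[DJR] J. Diller, L. Ji, E. Riedl, *Nonexistence of degree two rational multisections of conic bundles over the plane.* arXiv:2609.00185 (2026).

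[F] T. Fujita, *Fractionally logarithmic canonical rings of algebraic surfaces.* J. Fac. Sci. Univ. Tokyo, Sect. IA, 30 (1984), 685–696.

[Isk] V. A. Iskovskikh, *Factorization of birational maps of rational surfaces from the viewpoint of Mori theory.* Russian Math. Surveys, 51 (1996), 585–652.

[K] J. Kollár, *Conic bundles that are not birational to numerical Calabi–Yau pairs.* Épijournal Géom. Algébrique, 1 (2017), Article 1.

[KMMT] J. Kollár, Y. Miyaoka, S. Mori, H. Takagi, *Boundedness of canonical $\mathbf Q$-Fano 3-folds.* Proc. Japan Acad. Ser. A, 76 (2000), 73–77.

[KOPP] I. Krylov, T. Okada, E. Paemurru, J. Park, *$2n^2$-inequality for $cA_1$ points and applications to birational rigidity.* Compositio Math., 160 (2024); arXiv:2205.12743.

[Kr] I. Krylov, *Rationally connected non-Fano type varieties.* Eur. J. Math., 4 (2018), 335–355.

[Pr] Yu. Prokhorov, *Equivariant minimal model program.* Russian Math. Surveys, 76 (2021), 461–542.

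[Pu1] A. V. Pukhlikov, *Birational automorphisms of algebraic threefolds with a pencil of del Pezzo surfaces.* Izv. Math., 62 (1998), 115–155.

[Pu2] A. V. Pukhlikov, *Rationally connected rational double covers of primitive Fano varieties.* Épijournal Géom. Algébrique, 4 (2020).

[S] V. G. Sarkisov, *On conic bundle structures.* Math. USSR-Izv., 20 (1983), 355–390.

[To] M. Tomari, *The inequality $8p_g<\mu$ for hypersurface two-dimensional isolated double points.* Math. Nachr., 164 (1993), 37–48.

[Tr] A. Trepalin, *Quotients of del Pezzo surfaces.* arXiv:1906.04030 (2019).
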